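\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{A short classification of invariant generalized complex
structures on Lie groups of inner type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short proof of the theorem of Alekseevsky
and David which classifies the regular admissible pairs
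$(\fk,\omega)$, hence the regular generalized complex structures, on a
real semisimple Lie group $G$ of inner type. The form $\omega$ is read
off from a single instance of the equation $d\omega=0$, in which one
argument is a suitable element of the Cartan part of $\fk$. No
computation with structure constants is needed.

We also show, by analytic continuation to a compact real form, that the
regularity assumption is always satisfied. The classification
therefore covers all invariant generalized complex structures on $G$.

\section{Introduction}

The {\bf generalized tangent bundle} $\mathbb{T}M=TM\oplus T^{*}M$ of
a manifold $M$ carries a metric of neutral signature, given by the
duality pairing, and its sections carry the Courant bracket. A
{\bf generalized complex structure} \cite{thesis,hitchin} is a
skew-symmetric endomorphism $\mathcal J$ of $\mathbb{T}M$, with
$\mathcal J^{2}=-\mathrm{Id}$, whose $i$-eigenbundle is closed under
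this bracket. When $M$ is a Lie group $G$ with Lie algebra $\fg$, a
left-invariant $\mathcal J$ is encoded by a subalgebra
$\fk\subset\fg^{\CC}$ and a closed $2$-form $\omega$ on $\fk$, which
together form an {\bf admissible pair}. For $\fg$ semisimple of inner
type, Alekseevsky and David \cite{AD} found all admissible pairs such
that $\fk$ is normalized by a maximally compact Cartan subalgebra. The
subject of this paper is a simpler proof of their result.

Section \ref{prelim} contains the notation, some textbook facts on
semisimple Lie algebras and the definition of admissible pairs.

In Section \ref{regular} we prove the classification. We determine
first the subalgebra (see Proposition \ref{subalgebra}) and then the
form (see Theorem \ref{main}). These statements are Proposition 15 and
the main Theorem 16 of \cite{AD}, in the numbering of the arXiv
version, and no lemma of \cite{AD} is used to prove them. In \cite{AD}
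the form is split into three components, closedness is turned into
four conditions on these components, two of the conditions are solved
in turn, and the solution is checked against the others using
relations between structure constants. Here we choose one element
$H\in\fk$ on which all roots of $\fk$ have positive real part, and the
equation $d\omega(H,\cdot,\cdot)=0$ gives the whole answer at once.

In Section \ref{all} we prove that, for $\fg$ of inner type, the
subalgebra of any admissible pair is normalized by a maximally compact
Cartan subalgebra (see Theorem \ref{regularity} and Corollary
\ref{complete}). This contains Theorem 19 of \cite{AD}, where $G$ is
compact, $\fk\cap\fg$ is assumed to generate a closed subgroup, and
Wang's classification \cite{wang} is used. Section \ref{regular} does
not depend on Section \ref{all}.

Several of our ingredients have a history. The identity (\ref{key}),
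on which Theorem \ref{main} rests, is a case of Cartan's formula
$L_{H}=d\,i_{H}+i_{H}\,d$. Its use to remove cocycles of non-zero
weight is classical in Lie algebra cohomology, see
\cite{HS,gerstenhaber}. The exactness of the root part of $\omega$ was
noticed, after the classification, in \cite[Proposition 18]{AD}, and
Mayanskiy \cite{mayanskiy} described the pairs for $G_{2}$ in
cohomological terms. Proposition \ref{subalgebra} follows the plan of
\cite{AD}, except that we treat the symplectic form as an invertible
derivation, a known device (see \cite{BBM}).

The statement of Theorem \ref{regularity} is contained in a theorem of
Malyshev \cite{malyshev}. It was reproved by Akhiezer
\cite[Theorem 5.4]{akhiezer} by means of Onishchik's classification of
factorizations of simple groups. Regularity of invariant generalized
complex structures was obtained in \cite{mayanskiy} for all compact
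semisimple groups, again from Wang's theorem, and for the real forms of
$G_{2}$, from the list of subalgebras. Our proof uses none of these
classifications. Its second step is the normalizer argument of Tits
\cite{tits}, and its third step reproves a part of Wolf's description
of open orbits \cite[Theorem 4.5]{wolf}. We have not met the first
step, the analytic continuation, in this context.

\section{Preliminary material}\label{prelim}

\subsection{Semisimple Lie algebras of inner type}

Let $V$ be a real vector space and $W\subset V^{\CC}$ a complex
subspace. Writing $\bar w=(w+\bar w)-w$, we see that
\begin{equation}\label{span}
W+\bar W=V^{\CC}\quad\Longrightarrow\quad W+V=V^{\CC}.
\end{equation}

Throughout, $\fg$ is a real semisimple Lie algebra,
$\langle\cdot,\cdot\rangle$ is the Killing form of $\fg^{\CC}$ and
$\sigma(X)=\bar X$ is the conjugation with respect to $\fg$. A Cartan
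subalgebra $\ft\subset\fg$ is {\bf compact} if all roots are imaginary
on it. We assume that $\fg$ is of {\bf inner type}, which is
equivalent to the existence of a compact Cartan subalgebra. The
maximally compact Cartan subalgebras are then exactly the compact
ones.

Given a compact Cartan subalgebra $\ft$, we put $\fh=\ft^{\CC}$ and
denote by $R$ the set of roots, by $\fg_{\alpha}=\CC E_{\alpha}$ the
root spaces and by $N_{\alpha\beta}$ the structure constants. For
$P\subset R$ we put $\fg(P)=\sum_{\alpha\in P}\fg_{\alpha}$. Since the
roots are imaginary on $\ft$, we have
$\bar{\fg}_{\alpha}=\fg_{-\alpha}$.

There is a Cartan involution $\theta$ which is the identity on $\ft$
(see \cite[Chapter VI]{knapp}). Its complex linear extension acts by
$\pm1$ on each root space, and $\tau=\theta\sigma$ is the conjugation
with respect to a compact real form $\fu\supset\ft$. Thus $\tau$
agrees with $\sigma$ on $\fh$ and maps $\fg_{\alpha}$ to
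$\fg_{-\alpha}$.

A subset $P\subset R$ is {\bf closed} if $(P+P)\cap R\subset P$. If
$P$ is closed and $R$ is the disjoint union of $P$ and $-P$, then $P$
is a system of positive roots \cite[Chapter VI, \S1.7]{bourbaki}.

\subsection{Admissible pairs}

A $2$-form $\omega$ on a Lie algebra is {\bf closed} if, for all
$X,Y,Z$,
\begin{equation}\label{closed}
\omega(X,[Y,Z])+\omega(Y,[Z,X])+\omega(Z,[X,Y])=0.
\end{equation}

\begin{defn}\cite{AD,milburn}
Let $\fk\subset\fg^{\CC}$ be a complex subalgebra,
$\fl:=\fk\cap\fg$ and $\omega\in\Lambda^{2}(\fk^{*})$. The pair
$(\fk,\omega)$ is {\bf $\fg$-admissible} if
$\fk+\bar{\fk}=\fg^{\CC}$, the form $\omega$ is closed and
$\mathrm{Im}(\omega\vert_{\fl})$ is non-degenerate. It is
{\bf regular} if some Cartan subalgebra of $\fg$ normalizes $\fk$.
\end{defn}

The left-invariant generalized complex structures on a Lie group $G$
with Lie algebra $\fg$ are in bijection with the $\fg$-admissible
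pairs. The structure attached to $(\fk,\omega)$ has $i$-eigenspace
\[
\{X+\eta\in\fk\oplus(\fg^{\CC})^{*}:\ \eta\vert_{\fk}=\omega(X,\cdot)\}
\]
at the identity, and its transformation by a {\bf $B$-field}, that is,
by a closed real invariant $2$-form $B$, is attached to
$(\fk,\omega+B\vert_{\fk})$. This is the invariant case of Gualtieri's
description \cite{thesis}, see \cite{AD,milburn}. We need it only to
express our results in geometric language, in Corollary
\ref{complete}.

\section{Regular pairs on Lie groups of inner type}\label{regular}

In this section a compact Cartan subalgebra $\ft$ of $\fg$ is fixed.

\subsection{The subalgebra}

\begin{prop}\label{subalgebra}
If $(\fk,\omega)$ is $\fg$-admissible and $\ft$ normalizes $\fk$, then
\begin{equation}\label{k}
\fk=\fh_{0}+\fg(R^{+}),\qquad \fh_{0}\subset\fh,\qquad
\fh_{0}+\bar{\fh}_{0}=\fh,
\end{equation}
for a system of positive roots $R^{+}$. Moreover,
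$\fl=\fh_{0}\cap\ft$ and $\fh_{0}=\fl^{\CC}+\fa^{1,0}$, where
$\fa^{1,0}$ is the $i$-eigenspace of a complex structure on a
complement $\fa$ of $\fl$ in $\ft$.
\end{prop}

\begin{proof}
Since $\fh$ normalizes $\fk$, we have $\fk=\fh_{0}+\fg(P)$, with
$\fh_{0}\subset\fh$ and $P$ closed. The equality
$\fk+\bar{\fk}=\fg^{\CC}$ gives $\fh_{0}+\bar{\fh}_{0}=\fh$ and
$P\cup-P=R$. The algebra
\[
\fl^{\CC}=\fk\cap\bar{\fk}=(\fh_{0}\cap\bar{\fh}_{0})+\fg(P\cap-P)
\]
is $\tau$-stable, so it is the complexification of a subalgebra of the
compact algebra $\fu$. Hence $\langle\cdot,\cdot\rangle$ is
non-degenerate on it and $\fs:=[\fl^{\CC},\fl^{\CC}]$ is semisimple or
zero.

Write the complexification of $\mathrm{Im}(\omega\vert_{\fl})$ as
$\langle D\,\cdot,\cdot\rangle$, with $D$ an invertible endomorphism
of $\fl^{\CC}$. By invariance of the Killing form, (\ref{closed}) says
that $D$ is a derivation. Derivations of a semisimple algebra are
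inner, so $D\vert_{\fs}=\ad Z$ with $Z\in\fs$. Then $DZ=0$, so $Z=0$,
so $D\fs=0$, so $\fs=0$. As $[E_{\alpha},E_{-\alpha}]\neq0$ for every
root, $P\cap-P$ is empty. Thus $P$ is a system of positive roots and
$\fl=\fh_{0}\cap\ft$.

For the last claim, let $\fa^{1,0}$ be any complement of $\fl^{\CC}$
in $\fh_{0}$. Then
$\fh=\fl^{\CC}\oplus\fa^{1,0}\oplus\overline{\fa^{1,0}}$, and we take
for $\fa$ the real points of the sum of the last two terms.
\end{proof}

\subsection{The form}

Any space $\fk$ as in (\ref{k}) is a subalgebra. With
$\fn:=\fg(R^{+})$, it satisfies
\[
[\fk,\fk]\subset\fn,\qquad \fk+\bar{\fk}=\fg^{\CC},\qquad
\fl=\fh_{0}\cap\ft .
\]
Forms on $\fh_{0}$, in particular the roots, are extended to $\fk$ so
that $\fn$ lies in their kernel. The covectors $\omega_{\alpha}$ are
dual to the $E_{\alpha}$ and vanish on $\fh_{0}$.

\begin{thm}\label{main}
Let $\fk$ be given by (\ref{k}) and let
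$\omega\in\Lambda^{2}(\fk^{*})$. The pair $(\fk,\omega)$ is
$\fg$-admissible if and only if
\begin{equation}\label{form}
\omega(X,Y)=\widehat{\omega}_{0}(X,Y)+\xi([X,Y]),\qquad
\forall X,Y\in\fk,
\end{equation}
for some $\xi\in\fn^{*}$ and some
$\widehat{\omega}_{0}\in\Lambda^{2}(\fh_{0}^{*})$ with
$\mathrm{Im}(\widehat{\omega}_{0}\vert_{\fl})$ non-degenerate.
\end{thm}

In terms of the arbitrary complex numbers
$\mu_{\alpha}=\xi(E_{\alpha})$, formula (\ref{form}) reads
\[
\omega=\widehat{\omega}_{0}
+\sum_{\alpha\in R^{+}}\mu_{\alpha}\,\alpha\wedge\omega_{\alpha}
+\frac12\sum_{\alpha,\beta,\alpha+\beta\in R^{+}}
\mu_{\alpha+\beta}N_{\alpha\beta}\,\omega_{\alpha}\wedge\omega_{\beta},
\]
which is how the theorem is stated in \cite{AD}. Indeed, these two
sums are just the brackets $[A,E_{\alpha}]=\alpha(A)E_{\alpha}$, for
$A\in\fh_{0}$, and
$[E_{\alpha},E_{\beta}]=N_{\alpha\beta}E_{\alpha+\beta}$, followed by
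$\xi$.

\begin{proof}
A form (\ref{form}) equals $\widehat{\omega}_{0}$ on $\fl$. It is
closed, the first term because $[\fk,\fk]\subset\fn$ and the second by
the Jacobi identity. It remains to show that any closed $\omega$ has
the shape (\ref{form}).

Take a vector of $i\ft$ on which the roots of $R^{+}$ are positive
and, by (\ref{span}), write it as $H+T$ with $H\in\fh_{0}$ and
$T\in\ft$. Then $\mathrm{Re}\,\alpha(H)>0$ for all $\alpha\in R^{+}$.
In particular $\ad H$ is invertible on $\fn$, and we define
$\xi\in\fn^{*}$ by
\[
\xi([H,Z])=\omega(H,Z),\qquad\forall Z\in\fn .
\]
Let each of $X,Y$ be a root vector of $\fn$ or an element of
$\fh_{0}$, so that $[H,X]=aX$ and $[H,Y]=bY$. Relation (\ref{closed})
for the triple $H,X,Y$ gives the first equality in
\begin{equation}\label{key}
(a+b)\,\omega(X,Y)=\omega(H,[X,Y])=\xi([H,[X,Y]])=(a+b)\,\xi([X,Y]).
\end{equation}
If $X$ or $Y$ is a root vector, then $\mathrm{Re}(a+b)>0$, so
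$\omega(X,Y)=\xi([X,Y])$. If both lie in $\fh_{0}$, then $[X,Y]=0$.
Hence (\ref{form}) holds with
$\widehat{\omega}_{0}:=\omega\vert_{\fh_{0}}$.
\end{proof}

\section{Arbitrary invariant structures on Lie groups of inner
type}\label{all}

We now remove the assumption that $\fk$ is normalized by a compact
Cartan subalgebra. Three more standard facts are needed. A connected
solvable algebraic group which acts on a non-empty projective variety
has a fixed point \cite[10.4]{borel}. Any two Borel subalgebras of
$\fg^{\CC}$ contain a common Cartan subalgebra \cite[14.13]{borel}. A
Cartan subalgebra of $\fg$ on which no root is real is maximally
compact \cite[Proposition 6.70]{knapp}.

\begin{thm}\label{regularity}
Let $\fg$ be of inner type. Any complex subalgebra
$\fk\subset\fg^{\CC}$ with $\fk+\bar{\fk}=\fg^{\CC}$ is normalized by
a compact Cartan subalgebra of $\fg$.
\end{thm}

\begin{proof}
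Let $\Gamma=\mathrm{Int}(\fg^{\CC})$ and let $Q\subset\Gamma$ be the
stabilizer of $\fk$. It is an algebraic subgroup and its Lie algebra
contains $\fk$. Fix $\ft,\theta,\tau,\fu$ as in Section \ref{prelim},
and a system of positive roots $R^{+}$.

\medskip
{\bf a) There is a compact real form $\fu'$ with
$\fu'+\fk=\fg^{\CC}$.} Choose $Y\in\ft$ such that $e^{\alpha(Y)}$ is
the eigenvalue $\pm1$ of $\theta$ on $\fg_{\alpha}$, for each simple
root $\alpha$. The automorphisms $\theta$ and $e^{\ad Y}$ agree on the
generators $E_{\pm\alpha}$, so they are equal and
$\sigma=e^{\ad Y}\tau$. The condition
\[
\fk+e^{z\,\ad Y}\tau(\fk)=\fg^{\CC},\qquad z\in\CC,
\]
says that one of finitely many minors, which are entire functions of
$z$, is non-zero. It holds for $z=1$, hence for all $z$ outside a
discrete set, hence for some $z=2is$ with $s$ real. Since $\tau$ is
antilinear and fixes $Y$,
\[
e^{2is\,\ad Y}\tau=e^{is\,\ad Y}\,\tau\,e^{-is\,\ad Y}.
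\]
This is the conjugation with respect to the compact real form
$\fu':=e^{is\,\ad Y}\fu$, and (\ref{span}) gives the claim.

\medskip
{\bf b) $\mathrm{Lie}(Q)$ contains a Borel subalgebra $\fb$.} Let
$U'\subset\Gamma$ be the compact connected subgroup with Lie algebra
$\fu'$. Consider the orbit $\Gamma\cdot\fk$ in the Grassmannian of
subspaces of $\fg^{\CC}$. By a), the compact set $U'\cdot\fk$ is open
in this connected orbit, so the two coincide. Thus $\Gamma\cdot\fk$ is
a projective variety. A Borel subgroup fixes one of its points, and a
conjugate of this subgroup lies in $Q$.

\medskip
{\bf c) $\mathrm{Lie}(Q)$ contains a compact Cartan subalgebra of
$\fg$.} The elements $g\in\Gamma$ with
$g\fb+\overline{g\fb}=\fg^{\CC}$ form the complement of the common
zeros of some real analytic functions. Such elements exist, because
$\fb$ is conjugate to $\fh+\fg(R^{+})$, so they are dense. Let
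$G_{0}\subset\Gamma$ be the connected subgroup with Lie algebra $\fg$.
By (\ref{span}), $G_{0}Q$ is open, so it contains such an element
$g_{0}q$. As $g_{0}$ commutes with $\sigma$, the Borel subalgebra
$\fb_{1}:=q\fb\subset\mathrm{Lie}(Q)$ satisfies
$\fb_{1}+\bar{\fb}_{1}=\fg^{\CC}$.

The intersection $\fb_{1}\cap\bar{\fb}_{1}$ contains a Cartan
subalgebra and its dimension is the rank, so it is a Cartan
subalgebra. Being $\sigma$-stable, it is the complexification of a
Cartan subalgebra $\ft_{1}$ of $\fg$. If a root $\alpha$ were real on
$\ft_{1}$, the root spaces of $\pm\alpha$ would be $\sigma$-stable,
and the one contained in $\fb_{1}$ would lie in
$\fb_{1}\cap\bar{\fb}_{1}=\ft_{1}^{\CC}$, which is absurd. So
$\ft_{1}$ is maximally compact, that is, compact.
\end{proof}

\begin{cor}\label{complete}
Let $G$ be a real semisimple Lie group of inner type.
\begin{enumerate}
\item[i)] The invariant generalized complex structures on $G$ are
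exactly those defined by the pairs (\ref{k}), (\ref{form}) of Theorem
\ref{main}, where $\ft$ runs over the compact Cartan subalgebras of
$\fg$. They exist if and only if the rank of $G$ is even.

\item[ii)] The structure defined by such a pair $(\fk,\omega)$ is
obtained from the one defined by $(\fk,\widehat{\omega}_{0})$ by an
exact invariant $B$-field.
\end{enumerate}
\end{cor}

\begin{proof}
The description in i) follows from Theorem \ref{regularity},
Proposition \ref{subalgebra} and Theorem \ref{main}. The rank is even
because $\ft=\fl\oplus\fa$ is the sum of a symplectic and a complex
vector space. Conversely, if the rank is even, take $\fh_{0}=\fh$ and
let $\widehat{\omega}_{0}$ be $i$ times a symplectic form on $\ft$.

For ii), extend $\xi$ by zero on $\fh+\bar{\fn}$. The covector
$\eta(X):=\xi(X)+\overline{\xi(\bar X)}$ is real on $\fg$ and equals
$\xi$ on $\fn$. Hence $B:=-d\eta$ satisfies $B(X,Y)=\xi([X,Y])$ for
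$X,Y\in\fk$.
\end{proof}

\begin{rem}
The question whether non-regular structures exist was raised at the
end of \cite{AD}. By Corollary \ref{complete} there are none on groups
of inner type. They do occur on $SO_{0}(2n-1,1)$, for even $n\geq4$
\cite{mayanskiy}. Groups of outer type, for which \cite{AD} constructs
families of regular examples, are not treated here.
\end{rem}

\end{document}
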